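\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}}

\title{Homogeneous Spaces and the Positive Curvature Problem\\ for Commuting Pairs}
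\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An invariant metric on a compact coset space $G/H$, with bi--invariant orthogonal decomposition $\fg=\fh+\fm$, is positively curved for commuting pairs if every abelian plane in $\fm$ has positive sectional curvature. Xu and Wolf found such metrics on $\Sp(2)/\U(1)$, which has no invariant metric of positive curvature. We prove that, among the simply connected spaces with $\mathrm{rank}\,G\leq\mathrm{rank}\,H+1$, there is exactly one more example of this kind, namely $\Sp(3)/\U(1)\Sp(1)$. We also prove that the rank inequality is not necessary, and that without it there are infinitely many examples. They include $S^{4n+3}\times S^3$ for all $n\geq0$ and every compact semisimple Lie group of rank two. When the ranks differ by two and $G$ is not simple, we find all the examples.
\end{abstract}

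\section{Introduction}\label{sec1}

Let $G/H$ be a simply connected coset space on which the compact connected Lie group $G$ acts almost effectively. Fix any bi--invariant inner product on $\fg$, and let $\fg=\fh+\fm$ be the orthogonal decomposition. Following Xu and Wolf \cite{XW}, we say that a $G$--invariant Riemannian metric is {\it positively curved for commuting pairs} if each plane in $\fm=T_{eH}(G/H)$ spanned by two commuting vectors has positive sectional curvature. The {\it corank} of $G/H$ is $\mathrm{rank}\,G-\mathrm{rank}\,H$. We identify coset spaces whose pairs $(\fg,\fh)$ are isomorphic.
\smallskip

The classification of positively curved homogeneous spaces (\cite{AW}, \cite{BB}, \cite{Be}, \cite{Wa}) starts from Berger's lemma that the corank is at most one, and then excludes candidates by producing commuting pairs of zero curvature. Xu and Wolf \cite{XW} discovered that the second step is impossible for $\Sp(2)/\U(1)$, where $\U(1)=\{\diag(z,z)\}$. This space has metrics that are positively curved for commuting pairs, although by a theorem of Wilking (\cite[Section 5]{XW}) it has no invariant metric of positive curvature. They suggested that such spaces may be very rare.
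\smallskip

Wilking and Ziller \cite{WZ} then reproved the classification. Their proof isolates one further space for which no obstructing commuting pair was found,
$$\Sp(3)/\U(1)\Sp(1)=\Sp(3)/\{\diag(z,z,q)\mid z\in\U(1),\ q\in\Sp(1)\}.$$
The survey \cite[Section 3]{DX} lists it as the only other possible example. We show that it is an example, and this completes the classification in the range of Berger's lemma.

\begin{theorem}\label{main1}
Suppose that $G/H$ has corank at most one. Then it admits an invariant metric positively curved for commuting pairs if and only if it admits an invariant metric of positive sectional curvature, or it is one of
$$\Sp(2)/\U(1)\quad\mbox{and}\quad\Sp(3)/\U(1)\Sp(1).$$
\end{theorem}

These two are not the only examples, because Berger's lemma itself fails for commuting pairs. Let $W_{1,1}=\SU(3)/\{\diag(z,z,\bar z^2)\}$.

\begin{theorem}\label{main2}
{\rm (1)} Suppose that $G/H$ has corank two and $\fg$ is not simple. Then $G/H$ admits an invariant metric positively curved for commuting pairs if and only if it is one of
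$$S^{4n+3}\times S^3=(\Sp(n+1)/\Sp(n))\times\Sp(1)\ \ (n\geq0)\quad\mbox{and}\quad W_{1,1}\times\Sp(1).$$
{\rm (2)} The corank two spaces $\SU(3)$, $\Sp(2)$, $\mathrm{G}_2$ and $\Sp(3)/\Sp(1)$ admit invariant metrics positively curved for commuting pairs.
\end{theorem}

Here the metrics on groups are left invariant. By Berger's lemma, no space in Theorem \ref{main2} has an invariant metric of positive curvature. Thus there are infinitely many spaces that distinguish the two curvature conditions, beginning with $S^3\times S^3$. The two theorems also give the complete answer for all $G$ of rank at most two. They do not give it for all $G/H$: the classification remains open in corank two when $\fg$ is simple and $\fh\neq0$, and in corank at least three. Some necessary conditions for those cases appear in Section \ref{sec6}.
\smallskip

Our main tool is Proposition \ref{extension}, which carries positivity for commuting pairs from a fiber $K/H$ to the total space $G/H$. Shrinking the fiber is the classical device of \cite{Wa} and \cite{AW}, where the bundle is fat; see \cite{ST} and \cite{DDGR} for other variations on it. Our bundles are not fat, and the choice of the metric on the fiber makes up for that. We also use the third order perturbation method of \cite{XW}. The ``only if'' statements rest on a result of \cite{WZ}, recalled as Theorem \ref{WZ}.

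\section{The Basic Setup}\label{sec2}

We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the bi--invariant inner product and its norm. An invariant metric on $G/H$ has the form $\langle\cdot,M\cdot\rangle$, where $M:\fm\to\fm$ is self adjoint, positive definite and $\Ad(H)$--equivariant. We refer to $M$ as the metric. For $X,Y\in\fm$ put
$$b_M(X,Y)=\tfrac12([X,MY]+[Y,MX]).$$
This vector lies in $\fm$ by equivariance. Define
\begin{equation}\label{R}
R_M(X,Y)=\langle b_M(X,Y),M^{-1}b_M(X,Y)\rangle-\langle b_M(X,X),M^{-1}b_M(Y,Y)\rangle .
\end{equation}
When $[X,Y]=0$, this is the numerator of the sectional curvature of $X\wedge Y$ (see \cite[Section 3]{XW}). For any pair, a linear substitution in $X,Y$ multiplies $R_M$ by the square of its determinant. So we may view $R_M$ as a function on planes, using orthonormal bases.

Let $\mathcal C$ be the compact set of abelian planes in $\fm$. For brevity we call $M$ {\it $c$--positive} if it is positively curved for commuting pairs, i.e. if $R_M>0$ on $\mathcal C$. This condition is open in $M$. When $H$ is trivial, it depends only on the Riemannian metric and not on $\langle\cdot,\cdot\rangle$.
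\smallskip

We will use the Jacobi identity in the form
\begin{equation}\label{jacobi}
\langle[X,X'],[Y,Y']\rangle=\langle[X,Y'],[Y,X']\rangle+\langle[X,Y],[X',Y']\rangle .
\end{equation}
The next lemma is the perturbation argument of \cite[Section 3]{XW}. Related variation formulas appear in \cite{HT}.

\begin{lemma}\label{cubic}
Let $L:\fm\to\fm$ be self adjoint and $\Ad(H)$--equivariant, and put
$$\delta_L(X,Y)=[X,LY]-[Y,LX].$$
Suppose that each plane in $\mathcal C$ on which $\delta_L$ vanishes has a basis $X,Y$ with $[X,LY]=0$ and $\langle[X,LX],L[Y,LY]\rangle>0$. Then $I+tL$ is $c$--positive for all small $t>0$.
\end{lemma}

\begin{proof}
We have $b_{I+tL}=tb_L$ and $(I+tL)^{-1}=I-tL+O(t^2)$. By (\ref{jacobi}),
\begin{equation}\label{taylor}
R_{I+tL}=\tfrac14t^2|\delta_L|^2+t^3\kappa+O(t^4)
\end{equation}
uniformly on $\mathcal C$, where $\kappa=\langle b_L(X,X),Lb_L(Y,Y)\rangle-\langle b_L(X,Y),Lb_L(X,Y)\rangle$. By hypothesis $\kappa$ has a positive lower bound on a neighborhood of the zero set of $\delta_L$. Outside that neighborhood $|\delta_L|$ has a positive lower bound.
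\end{proof}

\section{Proof of the Main Theorems: Existence}\label{sec3}

Let $H\subset K\subset G$, with orthogonal decompositions $\fk=\fh+\fn$ and $\fg=\fk+\fp$. Let $\Phi:\fn\to\fn$ be an invariant metric on $K/H$. Define $M_\epsilon$ on $\fm=\fn+\fp$ to be $\epsilon\Phi$ on $\fn$ and the identity on $\fp$, and put $\Psi=\epsilon\Phi-I$ on $\fn$.

\begin{lemma}\label{formula}
Let $X=x+\xi$ and $Y=y+\eta$ commute, where $x,y\in\fn$ and $\xi,\eta\in\fp$. Then
\begin{equation}\label{split}
R_{M_\epsilon}(X,Y)=F_\epsilon(x,y)+\tfrac14\bigl|[\xi,\Psi y]-[\eta,\Psi x]\bigr|^2,
\end{equation}
where $F_\epsilon(x,y)=\epsilon R_\Phi(x,y)+\langle[x,y],[\Psi x,\Psi y]\rangle$.
\end{lemma}

\begin{proof}
Since $M_\epsilon X=X+\Psi x$, we have
$$b_{M_\epsilon}(X,Y)=\epsilon b_\Phi(x,y)+\tfrac12([\xi,\Psi y]+[\eta,\Psi x]),$$
with the first term in $\fn$ and the second in $\fp$. The $\fn$--components contribute $\epsilon R_\Phi(x,y)$ to (\ref{R}). By (\ref{jacobi}) the $\fp$--components contribute
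$$\tfrac14\bigl|[\xi,\Psi y]-[\eta,\Psi x]\bigr|^2-\langle[\xi,\eta],[\Psi x,\Psi y]\rangle .$$
Finally $[\Psi x,\Psi y]\in\fk$, and $[X,Y]=0$ gives $[\xi,\eta]_\fk=-[x,y]$.
\end{proof}

\begin{proposition}\label{extension}
Suppose that $\Phi$ is $c$--positive on $K/H$, and that
\begin{description}
\item{\rm (i)} $[\xi,\eta]_\fk\neq0$ whenever $\xi,\eta\in\fp$ are linearly independent;
\item{\rm (ii)} there are no nonzero $\xi\in\fp$ and $y\in\fn$ with $[\xi,y]=[\xi,\Phi y]=0$.
\end{description}
Then $M_\epsilon$ is $c$--positive on $G/H$ for all small $\epsilon>0$.
\end{proposition}

\begin{proof}
We first show that $F_\epsilon$ is positive on all planes in $\fn$, abelian or not. Let $x,y\in\fn$ be orthonormal and $\omega=|[x,y]|$. As $R_\Phi>0$ where $\omega=0$, compactness gives $c_1,c_2>0$ with $R_\Phi+c_1\omega^2\geq c_2$. Moreover
\begin{equation}\label{expand}
[\Psi x,\Psi y]=[x,y]-\epsilon\bigl([\Phi x,y]+[x,\Phi y]-\epsilon[\Phi x,\Phi y]\bigr).
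\end{equation}
So, for some constant $c_3$ and all small $\epsilon$,
$$F_\epsilon\geq\epsilon c_2+(1-\epsilon c_1)\omega^2-\epsilon c_3\omega\geq\tfrac12\epsilon c_2 .$$

Now let $X=x+\xi$ and $Y=y+\eta$ span a plane in $\mathcal C$. If $x,y$ are independent, then (\ref{split}) is positive. Otherwise we change the basis so that $x=0$. Then $\xi\neq0$ and $[\xi,\eta]_\fk=0$, so by (i) we may also assume $\eta=0$. Thus $y\neq0$ and $[\xi,y]=0$, and (\ref{split}) equals $\frac14\epsilon^2|[\xi,\Phi y]|^2$. This is positive by (ii).
\end{proof}

Condition (i) holds when $G/K$ is a symmetric space of rank one. The following lemma supplies the fibers.

\begin{lemma}\label{fibers}
{\rm (1)} For any bi--invariant inner product on $\su(2)\oplus\su(2)$, there are $c$--positive metrics $\Phi$ on $S^3\times S^3$, arbitrarily close to $I$, such that $\Phi(0,y)$ has nonzero first component for every $y\neq0$.

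{\rm (2)} There is a $c$--positive metric $\Phi$ on $\Sp(2)/\U(1)$ such that, for every nonzero $y\in\mathfrak{u}(1)^\perp\subset\mathfrak{sp}(2)$, the matrices $y$ and $\Phi y$ have no common nonzero null vector in $\mathbb H^2$.
\end{lemma}

Two groups need a further perturbation.

\begin{lemma}\label{groups}
The groups $\SU(3)$ and $\mathrm G_2$ have $c$--positive left invariant metrics.
\end{lemma}

These lemmas are proved in Sections \ref{sec4} and \ref{sec5}. Granting them, we obtain the remaining spaces of Theorems \ref{main1} and \ref{main2} from Proposition \ref{extension}. In each case $G/K$ is symmetric of rank one, so only (ii) needs to be checked.
\smallskip

{\em The space $\Sp(3)/\U(1)\Sp(1)$.} Take $K=\Sp(2)\times\Sp(1)$. Then $K/H=\Sp(2)/\U(1)$, and $\fn$ acts on $\fp=\mathbb H^2$ by matrix multiplication. So (ii) is Lemma \ref{fibers}(2).
\smallskip

{\em The spaces $S^{4n+3}\times S^3$ with $n\geq1$, and $W_{1,1}\times S^3$.} Take $K=\Sp(n)\times\Sp(1)\times\Sp(1)$ and $K=\U(2)\times\Sp(1)$ respectively. Then $\fn=\su(2)\oplus\su(2)$ commutes with $\fh$, and $\fp$ is $\mathbb H^n$ or $\mathbb C^2$. An element of $\fn$ acts invertibly on $\fp$ unless its first component vanishes. So (ii) follows from Lemma \ref{fibers}(1).
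\smallskip

{\em The group $\Sp(2)$.} Take $K=\Sp(1)\times\Sp(1)$. An element $y=(y_1,y_2)$ acts on $\fp=\mathbb H$ by $\xi\mapsto y_1\xi-\xi y_2$, which is invertible unless $|y_1|=|y_2|$. Apply Lemma \ref{fibers}(1) to the bi--invariant metric $(y_1,y_2)\mapsto(y_1,2y_2)$ of $K$, and get a $c$--positive $\Phi$ close to this map. If $|y_1|=|y_2|\neq0$, the two components of $\Phi y$ have different lengths. This gives (ii).
\smallskip

{\em The space $\Sp(3)/\Sp(1)$.} Take $K=\Sp(2)\times\Sp(1)$, so that $\fn=\mathfrak{sp}(2)$ and $\fp=\mathbb H^2$. The annihilator $\fs\subset\fn$ of a nonzero $\xi$ has dimension $3$ and depends only on $\xi\mathbb H$. So the pairs $(\fs,\mathbb Ry)$ with $0\neq y\in\fs$ form a manifold of dimension $4+2=6$. For each pair, $\Phi y\in\fs$ imposes $7$ independent linear conditions on the self adjoint map $\Phi$. Hence (ii) fails only for a set of $\Phi$ of measure zero. The $c$--positive metrics on $\Sp(2)$ form a nonempty open set, so some of them satisfy (ii).
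\smallskip

This proves the existence statements of both theorems. The converse statements are proved in Section \ref{sec6}.

\section{Proof of Lemma \ref{fibers}}\label{sec4}

{\em Proof of part} (1). Identify $\su(2)$ with $\mathbb R^3$ under the cross product. The inner product is $q_1x\cdot x'+q_2y\cdot y'$ with $q_1,q_2>0$. Let $D=\diag(1,2,3)$, let $E$ be the $3\times3$ matrix with all entries $1$, and put
$$L(x,y)=\bigl(q_1^{-1}(Ex+Dy),\ q_2^{-1}(Dx+Ey)\bigr).$$
Every abelian plane has a basis $X=(x,0)$, $Y=(0,y)$, and
$$\delta_L(X,Y)=(q_1^{-1}x\times Dy,\ -q_2^{-1}y\times Dx).$$
If this vanishes, then $x$ is an eigenvector of $D^2$, and after scaling $x=y=e_j$ for some $j$. Then $[X,LY]=0$. With $z=e_j\times Ee_j\neq0$ we get
$$\langle[X,LX],L[Y,LY]\rangle=(q_1q_2)^{-1}z\cdot Dz>0 .$$
By Lemma \ref{cubic}, $\Phi=I+tL$ is $c$--positive for small $t>0$. The first component of $\Phi(0,y)$ is $tq_1^{-1}Dy$, so (1) follows.
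\medskip

{\em Proof of part} (2). We adjust the metric of \cite{XW}, and include a short verification that it stays $c$--positive. Conjugate $H=\U(1)$ to the real rotation group $\SO(2)\subset\Sp(2)$. As in \cite{BB} and \cite{XW}, write the elements of $\mathfrak{sp}(2)$ as
$$\frac12\begin{pmatrix}u+w&v+\lambda\\ v-\lambda&u-w\end{pmatrix},\qquad\lambda\in\mathbb R,\quad u,v,w\in\mathrm{Im}\,\mathbb H=\mathbb R^3 .$$
Then $\fm$ is given by $\lambda=0$. Its elements are pairs $(u,\zeta)$ with $\zeta=v+iw\in\mathbb C^3$, and $H$ acts by multiplying $\zeta$ by unit complex numbers. Extend the dot and cross products complex bilinearly. For $X=(u,\zeta)$ and $Y=(u',\zeta')$, the $\lambda$--, $u$-- and $\zeta$--components of $[X,Y]$ are
\begin{equation}\label{bracket}
\mathrm{Im}(\bar\zeta\cdot\zeta'),\qquad u\times u'+\mathrm{Re}(\bar\zeta\times\zeta'),\qquad u\times\zeta'-u'\times\zeta .
\end{equation}
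Let $L(u,\zeta)=(Au,S\zeta)$, where $S=C+iB$ and
$$A=\begin{pmatrix}\ell&-1&0\\-1&\ell&0\\0&0&\ell\end{pmatrix},\quad
B=\begin{pmatrix}0&\beta&0\\-\beta&0&0\\0&0&0\end{pmatrix},\quad
C=\begin{pmatrix}1&0&1\\0&0&1\\1&1&0\end{pmatrix}.$$
We have added the parameters $\ell$ and $\beta$ to the matrices of \cite{XW}, and chosen the off--diagonal sign in $A$ that makes the cubic term positive for $t>0$.

The characteristic polynomial $x^3-x^2-2x+1$ of $C$ has simple roots, so every eigenvector of $C$ is a multiple of a real vector. We can therefore fix $\beta>0$ so small that no eigenvector $\zeta$ of $S$ satisfies $\zeta\cdot\zeta=0$. Then we fix $\ell>\|S\|+1$. Observe that $B$ and $C-A$ have no common real eigenvector, since the only real eigenline of $B$ is $\mathbb Re_3$.

Suppose that $X,Y$ span an abelian plane on which $\delta_L=0$. The $\zeta$--component of this equation is
\begin{equation}\label{zeta}
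u\times S\zeta'-u'\times S\zeta+Au\times\zeta'-Au'\times\zeta=0 .
\end{equation}
There are three cases, according to the dimension of $\mathrm{span}\{u,u'\}$.
\smallskip

{\bf Case I}: $u=u'=0$. The plane is a Cartan subspace for $\SO(5)/\SO(2)\SO(3)$, and all of these are conjugate under $\SO(2)\times\SO(3)$. So, up to $\Ad(H)$, we have $X=(0,v)$ and $Y=(0,iw)$ with $v,w\in\mathbb R^3$ orthonormal. The $\lambda$-- and $u$--components of $\delta_L$ are
$$2\,v\cdot Cw\quad\mbox{and}\quad-v\times Bw-w\times Bv=-\beta\bigl((v\cdot e_3)w+(w\cdot e_3)v\bigr).$$
Thus $v,w\perp e_3$ and $(v\cdot e_1)(w\cdot e_1)=0$. Using $\Ad(H)$ again, we may take $v=e_1$ and $w=e_2$. Then $[X,LY]=0$, $[X,LX]=(-e_2,0)$ and $[Y,LY]=(e_1,0)$. Since $-e_2\cdot Ae_1=1$, the condition of Lemma \ref{cubic} holds.
\smallskip

{\bf Case II}: $u\neq0$ and $u'=0$. By (\ref{bracket}), $\zeta'$ is a nonzero complex multiple of $u$. Then (\ref{zeta}) says that $u\times(S-A)u=0$. So $u$ is a common eigenvector of $B$ and $C-A$, which is impossible.
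\smallskip

{\bf Case III}: $u,u'$ span a plane $P\subset\mathbb R^3$, with unit normal $\nu$. The equation $u\times\zeta'=u'\times\zeta$ gives
$$\zeta=z_1u+z_2u',\qquad\zeta'=z_3u-z_1u'\qquad(z_j\in\mathbb C).$$
These two vectors are independent over $\mathbb C$. Otherwise the first entry of (\ref{bracket}) would make them dependent over $\mathbb R$, and the second would give $u\times u'=0$. Now the component of (\ref{zeta}) in $P\otimes\mathbb C$ gives
\begin{align*}
0&=(\nu\cdot S\zeta')u-(\nu\cdot S\zeta)u'-(\nu\cdot Au)\zeta'+(\nu\cdot Au')\zeta\\
&=\bigl(\nu\cdot(S-A)\zeta'\bigr)u-\bigl(\nu\cdot(S-A)\zeta\bigr)u' .
\end{align*}
So $S-A$ preserves $P\otimes\mathbb C$, and $\nu$ is a common eigenvector of $B$ and $C-A$. This is again impossible.
\smallskip

By Lemma \ref{cubic}, $\Phi=I+tL$ is $c$--positive for small $t>0$. It remains to show that a nonzero $y=(u,\zeta)$ and $Ly$ cannot both lie in the annihilator $\fs$ of a nonzero $\xi\in\mathbb H^2$. We have $\fs=\{\psi q\psi^*\mid q\in\mathrm{Im}\,\mathbb H\}$, where $\psi$ is a unit vector with $\psi^*\xi=0$. Rotating by $H$, and multiplying $\psi$ on the right by a unit quaternion, we may assume $\psi=(\cos\phi,\,e\sin\phi)^T$ with $\cos\phi\neq0$ and $e$ a unit imaginary quaternion. Then
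$$\fs\cap\fm=\begin{cases}\{(q,\,iq)\mid q\in\mathbb R^3\}&\mbox{if }\sin\phi=0,\\
\{(q\cos2\phi,\ (e\times q)\sin2\phi+iq)\mid q\perp e\}&\mbox{if }\sin\phi\neq0.\end{cases}$$
In either case there is a constant $\rho\geq0$ such that $|u|=\rho|\zeta|$ throughout $\fs\cap\fm$.

Suppose $y,Ly\in\fs$. If $\rho>0$, then $u\neq0$ and $|Au|=\rho|S\zeta|\leq\|S\|\,|u|$, contrary to the choice of $\ell$. If $\rho=0$, then $\fs\cap\fm$ is the complex line spanned by $\zeta=\pm e\times q+iq$. So $\zeta$ is an eigenvector of $S$ with $\zeta\cdot\zeta=0$, contrary to the choice of $\beta$. This proves Lemma \ref{fibers}.

\section{Proof of Lemma \ref{groups}}\label{sec5}

In this section $G$ is semisimple of rank two and $H$ is trivial, so $\mathcal C$ is the manifold of Cartan subalgebras. Fix a maximal torus $T$ with Lie algebra $\ft$. For a metric $M_0$, a self adjoint map $L$, and an $M_0$--invariant plane $\sigma\in\mathcal C$, put
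$$f_\sigma(W,s)=R_{M_0+sL}\bigl(\Ad(\exp W)\sigma\bigr),\qquad W\in\sigma^\perp .$$
Since $b_{M_0}$ vanishes on $\sigma\times\sigma$, the Taylor series of $f_\sigma$ at $(0,0)$ has no constant or linear term. We denote its quadratic term by $Q_\sigma(W,s)$.

\begin{lemma}\label{lastflat}
Let $M_0$ commute with $\Ad(T)$, and suppose that $Q_\ft(\cdot,0)$ is positive definite. Let $Z_1,Z_2$ lie in two different root planes, and let $Z=Z_1+Z_2$. Suppose that $LX=[X,Z]$ for $X\in\ft$ and that $\langle Z_1,LZ_2\rangle>0$. Then $R_{M_0+sL}>0$ on a fixed neighborhood of $\ft$ in $\mathcal C$ for all small $s>0$.
\end{lemma}

\begin{proof}
The map $M_0$ preserves $\ft$ and is a scalar $\lambda_\alpha$ on the root plane of each positive root $\alpha$. Let $X,Y$ be an orthonormal basis of $\ft$. Then $f_\ft(W,s)=R_{M'}(X,Y)$, where $M'=\Ad(\exp W)^{-1}(M_0+sL)\Ad(\exp W)$. To first order, the $\ft^\perp$--component of $M'|_\ft$ is $\Lambda=\Lambda_W+s[\,\cdot\,,Z]$, with $\Lambda_W$ linear in $W$. Applying (\ref{jacobi}) in each root plane, we get
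$$Q_\ft(W,s)=\sum_{\alpha>0}\frac1{4\lambda_\alpha}\bigl|([X,\Lambda Y]-[Y,\Lambda X])_\alpha\bigr|^2 .$$
This is independent of $s$, because $[X,[Y,Z]]=[Y,[X,Z]]$.

Let $\alpha_j$ be the root of $Z_j$, viewed as a real form on $\ft$. At $W=0$ we have $b_{M'}(X',Y')=-s\sum_j\alpha_j(X')\alpha_j(Y')Z_j$ for $X',Y'\in\ft$. Hence
$$f_\ft(0,s)=-s^2\bigl(\alpha_1(X)\alpha_2(Y)-\alpha_1(Y)\alpha_2(X)\bigr)^2\langle Z_1,(M_0+sL)^{-1}Z_2\rangle .$$
The last factor is $-s\langle Z_1,LZ_2\rangle/(\lambda_{\alpha_1}\lambda_{\alpha_2})+O(s^2)$. So there are $c,c'>0$ such that, for small $W$ and $s>0$,
$$f_\ft(W,s)\geq c(|W|^2+s^3)-c'(s^2|W|+s|W|^2+|W|^3+s^4).$$
Since $c's^2|W|\leq\frac c2|W|^2+O(s^4)$, this is positive when $W$ and $s>0$ are small.
\end{proof}

{\em Proof of Lemma \ref{groups} for $\SU(3)$}. Let $T$ be the diagonal torus, and let $d$ denote the distance from $\ft$ in the Grassmannian of planes in $\su(3)$. Take $a=\diag(a_1,a_2,a_3)$ with distinct real entries, and put
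$$L_0x=ax+xa-\tfrac23\tr(ax)I,\qquad\Phi=I+\tau L_0 .$$
For commuting $x,y$ we have $\delta_{L_0}(x,y)=2(xay-yax)$. In a unitary basis in which $x,y$ are diagonal, with entries $x_j,y_j$, its entries are $2(x_jy_k-x_ky_j)a_{jk}$. For orthonormal $x,y$ and $j\neq k$, the number $|x_jy_k-x_ky_j|$ is a fixed positive constant. Thus $|\delta_{L_0}|$ is a constant times the norm of the off--diagonal part of $a$ in that basis. As the $a_j$ are distinct, $|\delta_{L_0}|\geq c\,d$ on $\mathcal C$ for some $c>0$.

Because $b_{L_0}=O(d)$, the terms of (\ref{taylor}) after the first are $O(\tau^3d^2)$. So we can fix $\tau>0$ and $c_0>0$ with
\begin{equation}\label{su3}
R_\Phi\geq c_0d^2\quad\mbox{on }\mathcal C .
\end{equation}
Apply Lemma \ref{lastflat} to $M_0=\Phi$. A suitable $L$ exists, since its restriction to $\ft$ and its $\ft^\perp\times\ft^\perp$ block can be prescribed independently. Away from $\ft$ the curvature is already positive on $\mathcal C$, so $\Phi+sL$ is $c$--positive for small $s>0$.
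\medskip

{\em Proof of Lemma \ref{groups} for $\mathrm G_2$}. Take $K=\SU(3)$, acting on $\fp=\mathbb C^3$ in the standard way. Condition (i) of Proposition \ref{extension} holds. Indeed, $[\xi,\eta]_\fk=0$ means that $\eta\perp\su(3)\xi$, and $\SU(3)$ is transitive on the unit sphere. We use the metric $\Phi$ of (\ref{su3}) on $K$.

For $\{j,k,l\}=\{1,2,3\}$, let $V_j=\mathbb Ce_j\subset\fp$, and let $V_j'\subset\su(3)$ be the root plane of the $(k,l)$ entry. Let $\theta_j$ be conjugation by the diagonal matrix with $1$ in the $j$th place and $-1$ in the others. Its fixed algebra is the sum of two commuting copies of $\su(2)$,
$$(\mathbb Rh_j+V_j)\oplus(\mathbb Rh_j'+V_j').$$
Here $h_1=i\,\diag(2,-1,-1)$ and $h_1'=i\,\diag(0,1,-1)$, and the others are obtained by permutation. Since $a_k\neq a_l$,
\begin{equation}\label{coupling}
\tr(ah_j')\neq0\quad\mbox{and}\quad\langle\Phi h_j',h_j\rangle\neq0 .
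\end{equation}

{\bf Step 1}: a metric that is nonnegative on $\mathcal C$. Consider $R_\Phi$ and $\omega^2=|[x,y]|^2$ on the Grassmannian of planes in $\su(3)$. Both vanish at $\ft$ together with their differentials. The Hessian of $\omega^2$ there is nonnegative, and its kernel is the tangent space to the manifold of Cartan subalgebras. On that kernel the Hessian of $R_\Phi$ is positive, by (\ref{su3}). Using compactness away from $\ft$, we get $R_\Phi+c_1\omega^2\geq c_2d^2$ for some $c_1,c_2>0$. The expression in parentheses in (\ref{expand}) is $O(d)$. So for small $\epsilon$,
\begin{equation}\label{Fbound}
F_\epsilon\geq\epsilon c_2d^2+(1-\epsilon c_1)\omega^2-\epsilon c_3\omega d\geq\tfrac12\epsilon c_2d^2 .
\end{equation}
Fix such an $\epsilon$, and let $M_0$ be the corresponding metric of Lemma \ref{formula}. It commutes with $\Ad(T)$, and both terms of (\ref{split}) are nonnegative.
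\smallskip

{\bf Step 2}: the zero planes. We claim that they are $\ft$ and the members of the three tori
$$\mathcal S_j=\{\mathrm{span}\{X,Y\}\mid 0\neq X\in V_j,\ 0\neq Y\in V_j'\}.$$
All of these planes are $M_0$--invariant, so they have zero curvature. Conversely, let (\ref{split}) vanish. Then $x,y$ are dependent or span $\ft$. In both cases $[x,y]=0$, so by (i) we may assume $\eta=0$. If $\xi=0$, the plane is $\ft$. Otherwise $y\neq0$, $y\xi=0$, and
$$0=(L_0y)\xi=ya\xi-\tfrac23\tr(ay)\xi .$$
The image of $y$ is orthogonal to $\mathbb C\xi$, so $\tr(ay)=0$ and $a\xi\in\ker y=\mathbb C\xi$. Hence $\xi\in V_j$ for some $j$, and $y\in V_j'$ by (\ref{coupling}). In particular $y\notin\ft$, so $x$ is a multiple of $y$ and the plane lies in $\mathcal S_j$.
\smallskip

{\bf Step 3}: $Q_\ft(\cdot,0)$ is positive definite. If $Q_\ft(W,0)=0$, then (\ref{Fbound}) forces $W\in\fp$. The second term of (\ref{split}) then gives $\bigl((\Psi y)x-(\Psi x)y\bigr)W=0$ for any basis $x,y$ of $\ft$. Taking $x=h_j$ and $y=h_j'$, we see from (\ref{coupling}) that the $j$th entry of this diagonal matrix is nonzero. This holds for each $j$, so $W=0$.
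\smallskip

{\bf Step 4}: the perturbation along $\mathcal S_j$. Identify $V_j$ and $V_j'$ isometrically with $\mathbb R^2$. Let $D=\diag(1,2)$ and $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Define $L_1$ to be zero on $\ft$, and
$$L_1(\xi,y)=(\rho J\xi+Dy,\ D\xi\pm\rho Jy)\quad\mbox{on }V_j\oplus V_j'.$$
We will choose $\rho>0$, and the sign for each $j$, so that the following holds with $L=L_1$. For every $\sigma\in\mathcal S_j$, the form $Q_\sigma(W,s)$ is positive definite on $(\sigma+\ft)^\perp\times\mathbb R$. As $\mathcal S_j=\Ad(T)\sigma$, these $W$ give the directions normal to $\mathcal S_j$.

Let $X\in V_j$ and $Y\in V_j'$ be unit vectors spanning $\sigma$. Write $W=W_++W_-$ according to the eigenspaces of $\theta_j$. Since $\theta_j$ fixes $\sigma$ and commutes with $M_0$ and $L_1$,
$$Q_\sigma(W,s)=Q_\sigma(W_+,s)+Q_\sigma(W_-,0).$$

The second term is nonnegative. Suppose it vanishes, and write $[W_-,X]=\dot x+\dot\xi$ and $[W_-,Y]=\dot y+\dot\eta$ in $\fk+\fp$. All four vectors lie in the $(-1)$--eigenspace of $\theta_j$. Planes in $\fk$ that contain a vector close to $Y$ stay away from $\ft$, so (\ref{Fbound}) gives $F_\epsilon(x,y)\geq c|x\wedge y|^2$ near $\sigma$. Hence $\dot x\wedge Y=0$, and so $\dot x=0$. Differentiating the vector in the second term of (\ref{split}), and the relation $[X,Y]=0$, we obtain
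$$[\dot\xi,\Psi Y]+[X,\Psi\dot y]=0,\qquad[\dot\xi,Y]+[X,\dot y]+[X,\dot\eta]=0 .$$
By (i), the $\fk$--component of the second equation gives $\dot\eta\in\mathbb RX$, so $\dot\eta=0$. Write $\Psi Y=\mu Y$. Then $[X,(\Psi-\mu)\dot y]=0$. The centralizer of $X$ in $\fk$ is fixed by $\theta_j$, so $(\Psi-\mu)\dot y=0$. But $\dot y\in V_k'+V_l'$, where $\mu$ is not an eigenvalue of $\Psi$. Thus $\dot y=0$. Finally $[\dot\xi,Y]=0$ gives $\dot\xi\in V_j$, so $\dot\xi=0$. Therefore $W_-$ centralizes $\sigma$, and $W_-=0$.

Next, $W_+$ moves $X,Y$ to $X+uh_j$, $Y+u'h_j'$ to first order, and $(u,u')$ determines $W_+$. The first order parts of $b(X,X)$, $b(Y,Y)$ and $2b(X,Y)$ are
\begin{align*}
&u\bigl([h_j,M_0X]+[X,M_0h_j]\bigr)+s[X,L_1X],\\
&u'\bigl([h_j',M_0Y]+[Y,M_0h_j']\bigr)+s[Y,L_1Y],\\
&u'[X,M_0h_j']+u[Y,M_0h_j]+s\bigl([X,L_1Y]+[Y,L_1X]\bigr).
\end{align*}
All coefficients of $s$ lie in $\ft$. The other terms of the first two lines lie in $V_j$ and $V_j'$ respectively. By (\ref{coupling}), $[X,M_0h_j']\in V_j$ and $[Y,M_0h_j]\in V_j'$ are nonzero. Since $M_0$ preserves $\ft$, $V_j$ and $V_j'$, it follows that
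$$Q_\sigma(W_+,s)=c\,u^2+c'u'^2+s^2\bigl(q_0(\sigma)\pm\rho^2q_1(\sigma)\bigr)$$
with $c,c'>0$. Here $q_0=\langle b_{L_1}(X,Y),M_0^{-1}b_{L_1}(X,Y)\rangle$ is independent of $\rho$, and $q_1$ is a nonzero constant multiple of
$$\det(X,JX)\det(Y,JY)\,\langle h_j,M_0^{-1}h_j'\rangle .$$
The last factor is nonzero by (\ref{coupling}), as $h_j,h_j'$ is an orthogonal basis of $\ft$. The nonnegative function $q_0$ vanishes only when $DY\in\mathbb RX$ and $DX\in\mathbb RY$, i.e. when $X,Y$ both lie on the first coordinate axis or both lie on the second. In each case $\det(X,JX)\det(Y,JY)=1$. So one choice of sign makes $\pm q_1$ positive at both zeros of $q_0$. Then $q_0\pm\rho^2q_1>0$ on $\mathcal S_j$ for small $\rho>0$, as required.
\smallskip

{\bf Step 5}: conclusion. Let $Z_1\in V_1$ and $Z_2\in V_1'$ be small positive multiples of the first basis vectors. Let $L_2$ be the self adjoint map with $L_2X=[X,Z_1+Z_2]$ on $\ft$ and $L_2\ft^\perp\subset\ft$, and put $L=L_1+L_2$. If $Z_1,Z_2$ are small enough, the forms of Step 4 remain positive definite, uniformly on the compact sets $\mathcal S_j$. By Taylor's formula, $R_{M_0+sL}>0$ on a fixed neighborhood of each $\mathcal S_j$ for all small $s>0$. Since $\langle Z_1,LZ_2\rangle>0$, Step 3 and Lemma \ref{lastflat} give the same near $\ft$. On the rest of $\mathcal C$, $R_{M_0}$ has a positive minimum by Step 2. So $M_0+sL$ is $c$--positive for small $s>0$. This proves Lemma \ref{groups}.

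\section{Spaces That Cannot Be Positively Curved for Commuting Pairs}\label{sec6}

We call $X,Y\in\fm$ a {\it flat pair} for $M$ if they are linearly independent, they commute, and $b_M(X,X)=b_M(X,Y)=0$. By (\ref{R}), a $c$--positive metric has no flat pair. For example, two independent commuting eigenvectors of $M$ form a flat pair.

The following result is stated in the Final Remarks of \cite{WZ}. We need it only for simple $\fg$, where the bi--invariant inner product is unique up to scale.

\begin{theorem}[Wilking--Ziller]\label{WZ}
Let $\fg$ be simple, and let $G/H$ be simply connected of corank at most one. Then one of the following holds.
\begin{description}
\item{\rm (a)} $G/H$ has an invariant metric of positive sectional curvature.
\item{\rm (b)} Every invariant metric has two independent commuting eigenvectors.
\item{\rm (c)} $G/H$ is $\Sp(2)/\{\diag(z^3,z)\}$, $\Sp(2)/\U(1)$ or $\Sp(3)/\U(1)\Sp(1)$.
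\end{description}
\end{theorem}

We also use two facts about case (a), from Tables A and B of \cite{WZ} and the discussion after them. If $G/H$ has odd dimension, then some positively curved metric is invariant under $\Ad(N(H))$. If $\dim N(H)/H=3$, then $G/H$ is $\Sp(n+1)/\Sp(n)$ or $W_{1,1}$.
\medskip

{\em Proof of necessity in Theorem \ref{main1} when $\fg$ is simple}. By Theorem \ref{WZ} we only have to exclude $\Sp(2)/\{\diag(z^3,z)\}$. This was done in \cite{BB}; here is a short argument. Let $\alpha,\beta$ be the short and long simple roots. The weights of $H$ on the root planes of $\alpha$, $\beta$, $\alpha+\beta$, $2\alpha+\beta$ are $2,2,4,6$. So a metric $M$ is Hermitian on the sum of the first two planes and scalar on each of the others. Put $F_\gamma=E_\gamma-E_{-\gamma}$ in a Chevalley basis. After conjugating $M$ by the maximal torus, we may assume that it preserves $\mathrm{span}\{F_\alpha,F_\beta\}$.

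Then $V=\mathrm{span}\{F_\alpha,F_\beta,F_{2\alpha+\beta}\}$ is $M$--invariant, and $[V,V]\subset\mathbb RF_{\alpha+\beta}$. A skew form in dimension three is degenerate, so some nonzero $X\in V$ commutes with $V$. Choose $Y\in V$, independent of $X$, with $[Y,MX]=0$. Then $X,Y$ is a flat pair.
\medskip

{\em Proof of necessity in Theorem \ref{main1} when $\fg$ is not simple}. We adapt \cite[Sections 3 and 4]{WZ} so as to allow any bi--invariant inner product. Let $M$ be $c$--positive. Write $\fg=\fz\oplus\fg_1\oplus\dots\oplus\fg_k$, with $\fz$ the center and the $\fg_j$ simple. Let $\hat\fh$ be the sum of the projections of $\fh$ to these ideals. It contains $\fz$, because $G/H$ is simply connected. So
$$\fm=\fd+\fp_1+\dots+\fp_k,\qquad\fd=\hat\fh\cap\fm,\quad\fp_j=\fg_j\cap\hat\fh^\perp .$$
Recall that $\fh$ contains no nonzero ideal of $\fg$.

Suppose $\fd=0$. Then $\fz=0$, $k\geq2$, every $\fp_j$ is nonzero, and we may assume that $\fh\cap\fg_1$ has maximal rank in $\fg_1$. Then $\fp_1=[\fh\cap\fg_1,\fm]$ and its complement in $\fm$ are $M$--invariant and commute. This gives commuting eigenvectors, a contradiction.

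So $\fd\neq0$. A simple ideal of $\fh$ occurs in $\hat\fh$ once for each $\fg_j$ to which it projects nontrivially. Comparing ranks, we see that $\hat\fh$ has maximal rank in $\fg$, and that there are two possibilities. Either $\fd$ is a central line in $\hat\fh$, or it is the complement of a diagonal $\su(2)\subset\fh$ in an ideal $\su(2)\oplus\su(2)$ of $\hat\fh$. Let $\ft_H$ be a Cartan subalgebra of $\fh$. The sum $\ft$ of its projections is a Cartan subalgebra of $\fg$. Each $\fp_j$ is a sum of root planes, on which $\ft_H$ acts by nontrivial and pairwise inequivalent representations. As $\fd$ is irreducible and has a zero weight, $M$ preserves $\fd$ and is scalar there.

Roots $\alpha,\beta$ of different ideals agree on $\ft_H$ only if $\ft_H=\ker(\alpha-\beta)$, and this determines their two root planes. If both planes lie in $\sum\fp_j$, then $M$ is Hermitian on their sum. It has a real matrix with respect to suitable vectors $X,Y$, one in each plane, and $\mathrm{span}\{X,Y\}$ contains commuting eigenvectors. So this does not occur, and every root plane in $\sum\fp_j$ consists of eigenvectors. It follows that at most one $\fp_j$ is nonzero. If all vanish, then $G/H$ is the sphere $\SO(4)/\SO(3)$.

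Assume then that $\fm=\fd+\fp_1$ with $\fp_1\neq0$, and write $\fg=\fg_1\oplus\fg'$. The projection $\fd_1$ of $\fd$ to $\fg_1$ is nonzero, since $\fd$ cannot commute with $\fp_1$. The projection of $\fd$ to $\fg'$ is an ideal whose complement in $\fg'$ lies in $\fh$, so it is all of $\fg'$. Therefore $\fg'\cong\fd_1$ is $\mathbb R$ or $\su(2)$, and $\fh$ is the direct sum of $\fh_1=\fh\cap\fg_1$ and a diagonal in $\fd_1\oplus\fg'$. Thus $G/H=G_1/H_1$ has corank one, and the $G$--invariant metrics are the $G_1$--invariant metrics that are also $\mathrm{ad}(\fd_1)$--invariant. Apply Theorem \ref{WZ} to $G_1/H_1$.

In case (a), a positively curved metric invariant under $\Ad(N(H_1))$ is $G$--invariant, and we are done. In case (b), take the metric on $\fp_1+\fd_1$ that equals $M$ on $\fp_1$, and on $\fd_1$ is a scalar that is not an eigenvalue of $M$. Each of its two commuting eigenvectors lies in $\fp_1$ or in $\fd_1$, and at most one lies in $\fd_1$. Replacing such a vector by its preimage in $\fd$, we get commuting eigenvectors of $M$, a contradiction. In case (c) we may conjugate by $N(H_1)$ so that $\ft\cap\fg_1$ is diagonal. The long root planes in the first two diagonal entries then lie in $\fp_1$ and commute, again a contradiction. This completes the proof of Theorem \ref{main1}.
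\medskip

For higher corank we need the following restriction.

\begin{lemma}\label{structure}
If $G/H$ has corank at least two and admits a $c$--positive metric $M$, then $\fg$ is semisimple and $\fh$ lies in one simple ideal. Moreover, the centralizer $\fm_0$ in $\fm$ of a Cartan subalgebra $\ft_H$ of $\fh$ is a semisimple subalgebra.
\end{lemma}

\begin{proof}
The centralizer of $\ft_H$ in $\fg$ is $\ft_H\oplus\fm_0$. So $\fm_0$ is an $M$--invariant subalgebra whose rank is the corank. Suppose that $X\neq0$ is central in $\fm_0$. Choose $Y$ independent of $X$ in a maximal abelian subalgebra of $\fm_0$ containing $MX$. Then $X,Y$ is a flat pair, a contradiction. So $\fm_0$ is semisimple, and $\ft_H$ is the center of its own centralizer.

Hence $\ft_H$ contains the center of $\fg$, which must be zero, and $\ft_H$ is the sum of its intersections with the simple ideals $\fg_j$. The same splitting then holds for $\fh=\ft_H+[\ft_H,\fh]$. If $\fh\cap\fg_j\neq0$, then $[\fh\cap\fg_j,\fm]$ is a nonzero $M$--invariant subspace of $\fg_j$. Two such indices $j$ would give commuting eigenvectors.
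\end{proof}

{\em Proof of necessity in Theorem \ref{main2}}(1). Let $M$ be $c$--positive. If $\fh=0$, Lemma \ref{structure} gives $G/H=S^3\times S^3$. Otherwise $\fg=\fg_1\oplus\fg'$, with $\fg_1$ simple, $\fh\subset\fg_1$, and $\fg'\neq0$ semisimple. Write $\fm=\fq+\fn+\fg'$, where $\fq=[\fh,\fm]\neq0$ and $\fn$ is the centralizer of $\fh$ in $\fm\cap\fg_1$. Then $M$ preserves $\fq$ and $\fn+\fg'$. For $Y\in\fg'$ let $\varphi(Y)$ be the $\fn$--component of $MY$. We have
$$[X,Y]=0\quad\mbox{and}\quad2b_M(X,Y)=[X,\varphi(Y)]\qquad(X\in\fq,\ Y\in\fg').$$

First let $X\in\fq$ be an eigenvector of $M$. As there are no flat pairs, $\varphi$ is injective. But $\fn$ lies in $\fm_0\cap\fg_1$, which has rank $2-\mathrm{rank}\,\fg'\leq1$. So $\fn\cong\fg'\cong\su(2)$, and $G_1/H$ has corank one.

Next let $Y$ be an eigenvector of the $\fg'\times\fg'$ block of $M$. Then $b_M(Y,Y)=0$, so $\mathrm{ad}\,\varphi(Y)$ must be injective on $\fq$. All nonzero elements of $\fn$ are conjugate up to scale under $\exp\fn$. Hence all of them act injectively on $\fq$.

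Now apply Theorem \ref{WZ} to $G_1/H$. To exclude (b), take the metric that equals $M$ on $\fq$, and on $\fn$ is a scalar that is not an eigenvalue of $M$. Two independent commuting eigenvectors would both have to lie in $\fq$, and would be a flat pair for $M$. In case (c) the first space has $\dim\fn=1$. For the other two, $(u,0)\in\fn$ commutes with $(0,u)\in\fq$, in the notation of (\ref{bracket}). So (a) holds. Since $\dim N(H)/H=\dim\fn=3$, the space $G_1/H$ is $\Sp(n+1)/\Sp(n)$ or $W_{1,1}$. This completes the proof of Theorem \ref{main2}.
\medskip

Finally, the existence result for groups of rank two does not extend to all semisimple groups.

\begin{proposition}
If $\fg=\su(2)\oplus\fg'$ with $\mathrm{rank}\,\fg'\geq3$, then no left invariant metric on $G$ is positively curved for commuting pairs.
\end{proposition}

\begin{proof}
Let $X\in\su(2)$ be an eigenvector of the $\su(2)\times\su(2)$ block of $M$, so that $b_M(X,X)=0$. Let $\ft'$ be a Cartan subalgebra of $\fg'$ containing the $\fg'$--component of $MX$. The linear map $Y\mapsto[X,MY]$ sends $\ft'$ into the plane $[X,\su(2)]$, so it vanishes at some $Y\neq0$. Then $X,Y$ is a flat pair.
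\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} S. Aloff and N. Wallach, An infinite family of distinct 7--manifolds admitting positively curved Riemannian structures, Bull. Amer. Math. Soc. 81 (1975), 93--97.

\bibitem{BB} L. B\'erard--Bergery, Les vari\'et\'es riemanniennes homog\`enes simplement connexes de dimension impaire \`a courbure strictement positive, J. Math. Pures Appl. 55 (1976), 47--67.

\bibitem{Be} M. Berger, Les vari\'et\'es riemanniennes homog\`enes normales simplement connexes \`a courbure strictement positive, Ann. Scuola Norm. Sup. Pisa 15 (1961), 179--246.

\bibitem{DX} S. Deng and M. Xu, Recent progress on homogeneous Finsler spaces with positive curvature, arXiv:1612.08372.

\bibitem{DDGR} J. DeVito, M. Dom\'inguez-V\'azquez, D. Gonz\'alez-\'Alvaro and A. Rodr\'iguez-V\'azquez, Positive $\mathrm{Ric}_2$ curvature on products of spheres and their quotients via intermediate fatness, arXiv:2410.18846.

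\bibitem{HT} J. Huizenga and K. Tapp, Invariant metrics with nonnegative curvature on $\SO(4)$ and other Lie groups, arXiv:math/0702241.

\bibitem{ST} L. Schwachh\"ofer and K. Tapp, Homogeneous metrics with nonnegative curvature, arXiv:0804.3729.

\bibitem{Wa} N. Wallach, Compact homogeneous Riemannian manifolds with strictly positive curvature, Ann. of Math. 96 (1972), 277--295.

\bibitem{WZ} B. Wilking and W. Ziller, Revisiting homogeneous spaces with positive curvature, J. Reine Angew. Math. 738 (2018), 313--328; arXiv:1503.06256.

\bibitem{XW} M. Xu and J. A. Wolf, $\Sp(2)/\U(1)$ and a positive curvature problem, Differential Geom. Appl. 42 (2015), 115--124; arXiv:1502.02755.

\end{thebibliography}

\end{document}
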